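# Tight approximation bounds for minimum exact edge cover by temporal walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well one can approximate the least number of time-respecting walks that partition the edges of an undirected temporal graph with $n$ vertices and $m$ edges. For non-strict walks, the best polynomial-time factor is exactly $2$ unless $\mathrm P=\mathrm{NP}$. The algorithm comes from a min–max formula for covers whose start counts have prescribed parities. Conversely, the factor $2-(\log n)^{-c}$ is NP-hard for every $c>0$, already on simple graphs with one edge per time label. Every constant factor below $2$ is also W[1]-hard when the number of walks is the parameter. For strict walks, two edges per time label suffice to make the factor $m^{1-\varepsilon}$ NP-hard and the parameterized problem XNLP-complete.

**Keywords:** Temporal graph, Exact edge cover, Min–max theorem, Hardness of approximation, Parameterized complexity

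## 1 Introduction

The first question about a timetable is how many vehicles it needs. When trips have directions and positive durations, network flow gives the answer [1]. An undirected connection can be served either way, and the choice of direction determines which later connections the vehicle can reach.

Deligkas et al. [2] formalized the question as exact edge cover: partition the edges of a temporal graph into as few time-respecting walks as possible. Time labels must increase along a strict walk and may repeat along a non-strict one. On undirected graphs they proved that both variants are NP-hard, and polynomial for each fixed number of walks. Quach and Tran [3] studied feasibility when the start vertices are given. They proved it polynomial for non-strict walks and NP-complete for strict walks, and named minimization with free starts as future work. To our knowledge, the undirected minimization problem had no known constant-factor algorithm, approximation lower bound or parameterized lower bound.

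We settle its approximability in both variants. The analysis rests on the difference between single walks and pairs of walks. The parity of the number of walks at a vertex is determined for all time by the start counts, while pairs move like a flow. Rounding all start counts up to even numbers therefore leaves a tractable problem and loses a factor of at most two. For the lower bound, we let the single walks encode a labelling and show that a bad labelling saves almost nothing over pairs. Strictness adds a way to copy the information that a vertex is occupied, and this rules out any useful approximation.

**Contributions.**

1. *Min–max formula and approximation.* For prescribed start parities, the least number of non-strict walks equals the largest value of a time cut and is computable in polynomial time (Theorem 4). This gives a $2$-approximation (Corollary 5).
2. *Optimality of the factor two.* The factor $2-(\log n)^{-c}$ is NP-hard on edge-ordered graphs, and $2-\varepsilon$ is NP-hard with a bounded number of time labels (Theorem 9). Fixed-parameter time does not give $2-\varepsilon$ unless $\mathrm{FPT}=\mathrm W[1]$ (Theorem 10).
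3. *Strict walks.* With at most two edges per snapshot, the factors $m^{1-\varepsilon}$ and $n^{1-\varepsilon}$ are NP-hard, and approximation within any computable function of the optimum is XNLP-hard (Theorem 13). Both exponents are optimal (Proposition 14).

## 2 Problem formulation and related work

### 2.1 Problem formulation

Let $[q]=\{1,\dots,q\}$, and write $x(S)=\sum_{v\in S}x(v)$ for a vector $x$. A temporal graph $G=(V,\mathcal E,\tau)$ is a loopless undirected multigraph with $n$ vertices, $m\ge1$ edges and labels $\tau:\mathcal E\to[T]$. Only the order of labels matters, so we assume $T\le m$. The edges with label $t$ form the *snapshot* $E_t$. A *snapshot component* is the vertex set of a component of $(V,E_t)$ that has an edge.

We call $G$ *simple* if no two edges have the same ends, whatever their labels, and *proper* if every snapshot is a matching. A simple temporal graph with distinct labels is *edge-ordered*.

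A *cover* is a family of temporal walks that together traverse each edge exactly once. Its *start vector* $a$ counts the walks starting at each vertex. We allow empty walks, which does not affect the minimum. Let $\mathrm{opt}(G)$ and $\mathrm{opt}^s(G)$ be the least sizes of a non-strict and a strict cover. On a proper graph the two kinds of cover coincide, and breaking ties between labels does not change them. Covers are non-strict by default.

A cover orients every edge. Given an orientation and $a$, define the *counters*
$$c_1(v)=a(v),\qquad c_{t+1}(v)=c_t(v)+\mathrm{in}_t(v)-\mathrm{out}_t(v),$$
where $\mathrm{in}_t$ and $\mathrm{out}_t$ are the degrees in the oriented snapshot $E_t$. Thus $v$ holds $c_t(v)$ walks just before time $t$, including those that have ended there. We omit $t$ when the moment is clear, and call a vertex *empty* when its counter is zero.

**Lemma 1** ([3, Theorem 1 and Lemma 15]). *An orientation comes from a non-strict cover with start vector $a$ exactly when all counters are non-negative and $c_t(K)\ge1$ for every $t$ and every snapshot component $K$ of $E_t$. The walks can then be built in polynomial time. It comes from a strict cover exactly when $\mathrm{out}_t(v)\le c_t(v)$ for all $v$ and $t$.*

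### 2.2 Related work

**Exact edge cover.** For directed graphs, Deligkas et al. [2] show that minimization is polynomial for strict walks and W[2]-hard for non-strict walks. Their inapproximability results concern paths and trails, where a journey may not repeat a vertex or a static edge. Other models cover static rather than temporal edges [4, 5], or complete a list of directed trips to a schedule [6].

**Pairs and submodular flows.** Counting walks in pairs, isolating even components and using submodular flows are ideas of [3]. Our Lemma 3 is a set-function form of their Lemma 10, with a different proof. The factor-two algorithm is a short step from their method, and our main result is that it cannot be improved. For comparison, vertex cover admits the factor $2-\Theta(1/\sqrt{\log n})$ [7]. Theorem 9 excludes such a gain here.

**Hardness tools.** We reduce from label cover [8–11], gap clique [12] and chained multicolored clique [13]. Comparing many answers to one label cover question, almost no two of which agree, follows Feige's multi-prover approach to set cover [9].

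## 3 Time cuts and a factor-two algorithm

### 3.1 Time cuts

Fix $X\subseteq V$. Let $\mu_X(G)$ be the least size of a cover in which $a(v)$ is odd exactly for $v\in X$. Write $\deg_{<t}(v)$ for the number of edges at $v$ with label less than $t$. In every such cover, $c_t(v)$ has parity
$$p_t(v)=\bigl(\mathbf 1_X(v)+\deg_{<t}(v)\bigr)\bmod 2 .$$
A snapshot component of $E_t$ is *even* if each of its vertices has even degree in $E_t$ and $p_t(v)=0$.

**Definition 1.** A *time cut* is a map $\theta:V\to[T+1]$. Let

- $\mathrm{odd}(\theta)$ count the vertices $v$ with $p_{\theta(v)}(v)=1$;
- $\mathrm{even}(\theta)$ count the pairs $(t,K)$ such that $K$ is an even component of $E_t$ and $\theta=t$ throughout $K$;
- $\mathrm{split}(\theta)$ count the edges $e$ with exactly one end $v$ satisfying $\tau(e)<\theta(v)$.

The *value* of $\theta$ is $\mathrm{val}_X(\theta)=\mathrm{odd}(\theta)+2\,\mathrm{even}(\theta)-\mathrm{split}(\theta)$.

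The components counted by $\mathrm{even}(\theta)$ are disjoint, have at least two vertices each, and avoid the vertices counted by $\mathrm{odd}(\theta)$. Hence $\mathrm{val}_X(\theta)\le n$. Also $\sum_v\deg_{<\theta(v)}(v)\equiv\mathrm{split}(\theta)\pmod 2$, so $\mathrm{val}_X(\theta)\equiv|X|\pmod2$.

### 3.2 Submodular flows

For a vector $y$ on the arcs of a digraph, let $\partial y(R)$ be the flow leaving a node set $R$ minus the flow entering it. We use Frank's feasibility theorem with lower bounds $0$ and infinite capacities.

**Theorem 2** ([14], see also [15]). *Let a digraph have node set $N$. Let $\mathcal R\subseteq2^N$ contain $\emptyset$ and $N$ and be closed under union and intersection. Let $b:\mathcal R\to\mathbb Z$ be submodular with $b(\emptyset)=b(N)=0$. There is an integral $y\ge0$ with $\partial y(R)\le b(R)$ for all $R\in\mathcal R$ if and only if $b(R)\ge0$ for every $R\in\mathcal R$ that no arc enters. Given the preorder defining $\mathcal R$ and an oracle for $b$, one can decide this and find $y$ in polynomial time.*

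A *piece* of time $t$ is a snapshot component or an isolated vertex of $(V,E_t)$. Let $d_t(Z)$ count the edges of $E_t$ with exactly one end in $Z$, and put
$$g_t(Z)=\tfrac12\bigl(d_t(Z)+p_t(Z)-p_{t+1}(Z)\bigr).$$
This function is integral and submodular. For a piece $K$ of time $t$ and $B\subseteq A\subseteq K$, define
$$b_{t,K}(A,B)=\begin{cases}-1&\text{if $K$ is an even component and }(A,B)=(K,\emptyset),\\ \min_{B\subseteq Z\subseteq A}g_t(Z)&\text{otherwise.}\end{cases}$$
One minimum cut computation evaluates it.

**Lemma 3.** *The function $b_{t,K}$ is submodular under componentwise union and intersection.*

*Proof.* First ignore the exceptional case. If $Z$ and $Z'$ attain the minima for two pairs, then $Z\cap Z'$ and $Z\cup Z'$ are admissible for their intersection and union. Submodularity follows from that of $g_t$.

Now let $K$ be even, so that $g_t=d_t/2$ on subsets of $K$. The exception lowers the value at $(K,\emptyset)$ from $0$ to $-1$. This can only violate the inequality for $(K,\emptyset)$ and an incomparable pair $(A,B)$. Such a pair has $B\ne\emptyset$ and $A\ne K$. Since $K$ is connected and $g_t$ is integral, $b_{t,K}(A,B)\ge1$. The intersection $(A,\emptyset)$ and the union $(K,B)$ both have value $0$, so the inequality holds. ∎

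### 3.3 The min–max formula

**Theorem 4.** *For every temporal graph $G$ and every $X\subseteq V$,*
$$\mu_X(G)=\max_\theta\mathrm{val}_X(\theta),$$
*and a cover attaining $\mu_X(G)$ can be found in polynomial time.*

*Proof.* *Lower bound.* Take a cover with $k$ walks and the prescribed parities. In the sum $\sum_v c_{\theta(v)}(v)$, an edge counted at both ends contributes zero. The sum is therefore at most $k+\mathrm{split}(\theta)$. Each vertex counted by $\mathrm{odd}(\theta)$ contributes at least one. Each component counted by $\mathrm{even}(\theta)$ contributes a positive even number, by Lemma 1. Hence $k\ge\mathrm{val}_X(\theta)$.

*The network.* Let $k\equiv|X|\pmod 2$. Take nodes $r,r'$ and $v_t^-,v_t^+$ for $v\in V$ and $t\in[T]$. For each $v$ take the arcs
$$r\to v_1^-,\quad v_1^+\to v_2^-,\quad\dots,\quad v_{T-1}^+\to v_T^-,\quad v_T^+\to r',$$
with flows $y_1(v),\dots,y_{T+1}(v)$. Let $\mathcal R$ consist of the sets $R$ for which $v_t^+\in R$ implies $v_t^-\in R$. For such a set put $A_t=\{v:v_t^-\in R\}$, $B_t=\{v:v_t^+\in R\}$ and
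$$b(R)=\frac{k-p_1(V)}2\mathbf 1_R(r)-\frac{k-p_{T+1}(V)}2\mathbf 1_R(r')+\sum_{t,K}b_{t,K}(A_t\cap K,B_t\cap K),$$
where the sum is over all pieces. This function is integral, and it is submodular by Lemma 3. We have $b(\emptyset)=0$, and $b(N)=0$ by telescoping.

*A flow exists if $k\ge\max_\theta\mathrm{val}_X(\theta)$.* Let no arc enter $R\in\mathcal R$. If $r\notin R$ then $R=\emptyset$, and if $r'\in R$ then $R=N$. Assume $r\in R$ and $r'\notin R$.

In every piece choose a minimizing set $Z$, taking $Z=\emptyset$ in the exceptional case. Let $Z_t$ be the union of the sets chosen at time $t$. Then $A_t\supseteq Z_t\supseteq B_t\supseteq A_{t+1}$. So there is a time cut $\theta$ with $v\in Z_t$ exactly when $t<\theta(v)$. It satisfies
$$\sum_td_t(Z_t)=\mathrm{split}(\theta),\qquad \sum_t\bigl(p_t(Z_t)-p_{t+1}(Z_t)\bigr)=p_1(V)-\mathrm{odd}(\theta).$$
A piece of time $t$ in the exceptional case avoids $Z_t$, and lies in $Z_{t-1}$ if $t>1$. It is thus counted by $\mathrm{even}(\theta)$. Therefore $2b(R)\ge k-\mathrm{val}_X(\theta)\ge0$, and Theorem 2 gives a flow $y$.

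*A flow yields a cover.* The sets $\{r\}$ and $\{r'\}$ and the full node sets of the pieces partition $N$. Both $\partial y$ and $b$ sum to zero over this partition, so they agree on each part. Put $c_t=2y_t+p_t\ge0$. Then $c_1(V)=k$. For a piece $K$ of time $t$, the constraints of the pairs $(Z,Z)$ read
$$c_{t+1}(Z)-c_t(Z)\le d_t(Z)\qquad(Z\subseteq K),$$
with equality for $Z=K$.

Consider the integers $\iota(v)=(d_t(\{v\})+c_{t+1}(v)-c_t(v))/2$ for $v\in K$. By the last display, $\iota(Z)$ is at most the number of edges of $E_t$ meeting $Z$, with equality for $Z=K$. By Hakimi's theorem [16], this is the condition for an orientation of the piece with in-degrees $\iota$. Together these orientations have the counters $c_t$.

It remains to check that $c_t(K)\ge1$ for each snapshot component. If $K$ is even, the constraint of $(K,\emptyset)$ gives $y_t(K)\ge1$. Otherwise $p_t$ or $p_{t+1}$ is non-zero somewhere on $K$, and $c_t(K)=c_{t+1}(K)\ge1$. Lemma 1 gives a cover with $k$ walks and the prescribed parities.

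The algorithm tries each $k\le n$ of the right parity and uses the smallest one that has a flow. ∎

**Corollary 5.** *Every temporal graph satisfies*
$$\tfrac12\max_\theta\mathrm{val}_\emptyset(\theta)\le\mathrm{opt}(G)\le\max_\theta\mathrm{val}_\emptyset(\theta).$$
*A cover with at most $2\,\mathrm{opt}(G)$ walks can be found in polynomial time.*

*Proof.* In an optimal cover, add an empty walk at each vertex with an odd start count. This shows $\mathrm{opt}(G)\le\mu_\emptyset(G)\le2\,\mathrm{opt}(G)$. Apply Theorem 4. ∎

## 4 The factor two is optimal

### 4.1 Testing a set

A *gadget* is a sequence of edges, which receive successive labels unless stated otherwise. It uses a designated vertex $h$, its *hub*, and introduces *new* vertices that have no edges outside it. A gadget is *clean* in a cover if no walk starts at its new vertices. Our lower bounds make no assumption on the number of walks at a hub.

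There are two basic gadgets, each with its own new vertex $x'$.

- $\mathrm{give}(x)$ is the edge $hx'$ followed by $x'x$. Its intended use moves a walk from $h$ to $x$. In every cover it raises $c(x)$ by at most one.
- $\mathrm{take}(x)$ is the edge $xx'$ followed by $x'h$. Its intended use moves a walk from $x$ to $h$. When clean, it lowers $c(x)$ by exactly one, because $x'$ is empty before its first edge.

For a vertex set $S$ not containing $h$, the gadget $\mathrm{test}(S)$ has two further new vertices $s,w$ and consists of

1. $\mathrm{give}(s)$ twice;
2. for each $v\in S$ in turn: $\mathrm{give}(w)$, the edge $wv$, the edge $vs$, and $\mathrm{take}(s)$;
3. $\mathrm{take}(w)$ twice.

Each $v\in S$ has two edges in the test, so the test preserves the parity of $c(v)$.

**Lemma 6.**

*(a) If $c(h)\ge3$ and $c(S)\ge1$ before $\mathrm{test}(S)$, the test can be traversed so that every counter returns to its previous value.*

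*(b) If the test is clean, then $c(S)\ge1$ before it, and $c(S)$ is no larger after it than before.*

*Proof.* (a) Use all gives and takes as intended, and pick a non-empty $v^*\in S$. For $v\ne v^*$, one walk runs from $h$ through $w,v,s$ back to $h$. For $v^*$, orient $v^*\to w$ and $s\to v^*$. This iteration restores $c(v^*)$ and $c(h)$, lowers $c(s)$ from two to zero, and raises $c(w)$ from zero to two. Step 3 returns these two walks to $h$.

(b) Initially $s$ and $w$ are empty. The set $S\cup\{s,w\}$ is affected by $|S|+2$ gives and equally many takes, so its total does not increase. Hence neither does $c(S)$. If $c(S)=0$ initially, every edge $wv$ with $v\in S$ must leave $w$. Then $w$ gains at most $|S|$ walks and loses at least $|S|+2$, which is impossible. ∎

### 4.2 Lists of tests

Let $(U_i)_{i\in I}$ be disjoint vertex sets, called *classes*, and write $U_J=\bigcup_{i\in J}U_i$. Some pairs of vertices from different classes are declared to *conflict*. For non-empty $J\subseteq I$ we define a list $L(J)$ of subsets of $U_J$, to be tested in order.

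- $L(\{i\})$ consists of $U_i$.
- $L(\{i,j\})$ consists of $U_i$, then $U_j$, then $(U_i\cup U_j)\setminus\{u,v\}$ for every conflicting pair $u\in U_i$, $v\in U_j$.
- For $|J|\ge3$, split $J$ into $J_1,J_2,J_3$ with sizes differing by at most one, and concatenate
$$L(J_1),\ L(J\setminus J_1),\ L(J_2),\ L(J\setminus J_2),\ L(J_3),\ L(J\setminus J_3).$$

Each recursive call has at most $4|J|/5$ indices, and $6(4/5)^9<1$. So $L(J)$ is made of at most $|J|^9$ lists of the first two kinds. If one vertex is chosen from each class of $J$ and no two chosen vertices conflict, then every set of $L(J)$ contains a chosen vertex.

In our graphs, all edges at class vertices belong to tests. Fix a cover with start vector $a$, and call a class vertex $v$ *odd* if $a(v)$ is odd. Between tests, the odd vertices are exactly the class vertices with odd counters. Let $Y$ be the set of indices $i$ for which $U_i$ has exactly one odd vertex, and call that vertex $x_i$.

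**Lemma 7.** *Suppose that the tests of $L(J)$ are clean and that no other edge meets $U_J$ while they run. If the vertices $x_i$ with $i\in J\cap Y$ conflict pairwise, then just before $L(J)$,*
$$c(U_J)\ge2|J|-\bigl(|J\cap Y|\bmod2\bigr).$$

*Proof.* By Lemma 6(b), $c(U_J)$ does not increase from test to test. It suffices to prove the bound just before some test of the list. We use induction on $|J|$.

Let $J=\{i\}$. Lemma 6(b) gives $c(U_i)\ge1$. If $i\notin Y$, then $U_i$ has either no odd vertex or at least two. In both cases $c(U_i)\ge2$.

Let $J=\{i,j\}$. The first two tests concern disjoint sets, so initially $c(U_J)\ge4-|J\cap Y|$. This suffices unless $i,j\in Y$. In that case the list contains $U_J\setminus\{x_i,x_j\}$. This set has no odd vertex, so it holds at least two walks just before its test. The vertices $x_i$ and $x_j$ hold at least two more.

Let $|J|\ge3$. There is an $l$ for which $|J_l\cap Y|$ and $|(J\setminus J_l)\cap Y|$ are not both odd. Indeed, any $l$ works if $|J\cap Y|$ is odd. Otherwise one of the three numbers $|J_l\cap Y|$ is even. Apply induction to the consecutive lists $L(J_l)$ and $L(J\setminus J_l)$. The first does not touch $U_{J\setminus J_l}$, so both bounds hold just before it. Their sum is the claimed bound. ∎

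### 4.3 The reduction

An instance of *label cover* consists of a bipartite multigraph with sides $A,B$ and edge set $F$, an alphabet $\Sigma$, and a partial map $\pi_f$ from $\Sigma$ to $\Sigma$ for each $f\in F$. Let $\alpha(f)\in A$ and $\beta(f)\in B$ be the ends of $f$. A labelling $\ell:A\cup B\to\Sigma$ satisfies $f$ if $\pi_f(\ell(\alpha(f)))=\ell(\beta(f))$. The *value* is the largest fraction of edges that a labelling satisfies. Distinguishing value $1$ from value at most $\delta$ is NP-hard in both of these cases:

- **(LC1)** $\delta>0$ is fixed, and the degrees and $|\Sigma|$ are bounded in terms of $\delta$ [8, 9].
- **(LC2)** $\delta=(\log M)^{-c}$ for a fixed $c>0$, where $M\ge|\Sigma|$ is the instance size [10, Corollary 1.4], building on [11].

Take an instance with maximum degree $\Delta$ and an integer $q\ge10$. Choose a prime $P$ between $\max(q,\Delta)$ and $2\max(q,\Delta)$. Let $\rho$ be a permutation of $F$ whose cycles are the edge sets at the vertices of $B$. Let $\lambda$ be such a permutation for $A$. We build a temporal graph $G_q$.

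- *Classes and hubs.* For each $(e,i)\in F\times[q]$ there is a class $U_{e,i}=\{(e,i,\sigma):\sigma\in\Sigma\}$. For each $f\in F$ there is a hub $h_f$.
- *Rounds.* There is one round for each $r\in\{0,\dots,P-1\}^4$. For $i\in[q]$ it has the shifts $\varphi_i=(r_1+ir_2)\bmod P$ and $\psi_i=(r_3+ir_4)\bmod P$.
- *Groups.* For a round $r$ and $f\in F$, put $g_i=\rho^{\varphi_i}(f)$ and $e_i=\lambda^{\psi_i}(g_i)$. The group $J(r,f)$ is $\{(e_i,i):i\in[q]\}$. Each map $f\mapsto e_i$ is a permutation, so the groups of one round partition $F\times[q]$.
- *Conflicts.* Within this group, $(e_i,i,\sigma)$ and $(e_j,j,\sigma')$ with $i\ne j$ conflict unless $\pi_{g_i}(\sigma)$ and $\pi_{g_j}(\sigma')$ are defined and equal.
- *Edges.* The rounds occupy disjoint time intervals. In round $r$, the lists $L(J(r,f))$ for $f\in F$ run in parallel, each with its hub $h_f$.

Lists of one round share no vertex, so $G_q$ is proper. Every test uses its own new vertices, so $G_q$ is simple. The construction takes time polynomial in $q$, $|\Sigma|$ and the instance size.

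**Lemma 8.** *If the value is $1$, then $\mathrm{opt}(G_q)\le(q+3)|F|$. If it is at most $q^{-3}$, then $\mathrm{opt}(G_q)\ge(2q-19)|F|$.*

*Proof.* *A labelling yields a small cover.* Let $\ell$ satisfy all edges. Start three walks at every hub and one at every vertex $(e,i,\ell(\alpha(e)))$. In a group $J(r,f)$ we have $\alpha(e_i)=\alpha(g_i)$ and $\beta(g_i)=\beta(f)$. So the labels of its occupied vertices all project to $\ell(\beta(f))$, and no two of these vertices conflict. Every tested set contains an occupied vertex, and Lemma 6(a) gives a cover.

*A small value forces a large cover.* Consider a cover with $k$ walks. We may assume $k\le2q|F|$. Choose $(r,f)$ uniformly at random. At most $k$ tests are not clean, so the list of $(r,f)$ contains one with probability at most $2q/P^4\le1/q$.

If $U_{e,i}$ has exactly one odd vertex, let $\sigma(e,i)$ be its label. Otherwise fix $\sigma(e,i)$ arbitrarily. Say that distinct $i,j\in[q]$ *agree* if $\pi_{g_i}(\sigma(e_i,i))$ and $\pi_{g_j}(\sigma(e_j,j))$ are defined and equal. We claim that, for fixed $i\ne j$, this has probability at most $16q^{-3}$.

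First consider an ideal experiment. Choose $f$ uniformly, and choose $g_i,g_j$ independently and uniformly among the edges at $\beta(f)$. Then choose $e_i,e_j$ independently and uniformly among the edges at $\alpha(g_i)$ and $\alpha(g_j)$, respectively. Compare it with the following random labelling, whose choices are independent.

- A vertex $u\in A$ receives $\sigma(e,i)$ for a random edge $e$ at $u$.
- A vertex $v\in B$ receives $\pi_g(\sigma(e,j))$ for a random edge $g$ at $v$ and a random edge $e$ at $\alpha(g)$. If this is undefined, it receives any label.

The edge $g_i$ is uniform in $F$. Given $g_i$, the probability of agreement is at most the probability that this labelling satisfies $g_i$. So agreement has probability at most $q^{-3}$ in the ideal experiment.

In the actual experiment, $\varphi_i,\varphi_j,\psi_i,\psi_j$ are independent and uniform, because $i\not\equiv j\pmod P$. For $d\le P$, a uniform element of $\{0,\dots,P-1\}$ has each residue modulo $d$ with probability at most $2/d$. Every outcome $(f,g_i,g_j,e_i,e_j)$ is thus at most $2^4$ times as likely as in the ideal experiment. This proves the claim.

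With probability at least $1-1/q-\binom q2\,16q^{-3}\ge1-9/q$, all tests of the group are clean and no two indices agree. Some round therefore has at least $(1-9/q)|F|$ such groups. By Lemma 7, the classes of each of them hold at least $2q-1$ walks in total when that round begins. These groups are disjoint, so
$$k\ge(1-9/q)(2q-1)|F|\ge(2q-19)|F|.\qquad∎$$

**Theorem 9.**

*(a) For every $c>0$, approximating $\mathrm{opt}$ within $2-(\log n)^{-c}$ is NP-hard, even on edge-ordered graphs.*

*(b) For every $\varepsilon>0$ there is a constant $C$ such that approximating $\mathrm{opt}$ within $2-\varepsilon$ is NP-hard on simple proper graphs with at most $C$ time labels, and hence maximum degree at most $C$.*

*Proof.* The ratio of the bounds in Lemma 8 is $2-25/(q+3)$.

(a) Use (LC2) with exponent $3c+4$ and take $q=\lceil25(\log M)^{c+1}\rceil$. For large $M$ we have $\delta\le q^{-3}$. Since $n=M^{O(1)}$, we also have $25/(q+3)<(\log n)^{-c}$ for large $M$. Breaking ties between labels makes $G_q$ edge-ordered.

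(b) Take a constant $q\ge\max(10,25/\varepsilon)$ and use (LC1) with $\delta=q^{-3}$. The number of rounds, the length of each list and the size of each tested set are then bounded by constants. ∎

### 4.4 Parameterized approximation

Let $\omega(H)$ be the clique number of a graph $H$. Lin [12] proved that, for every constant $C>1$, no algorithm distinguishes $\omega(H)\ge\kappa$ from $\omega(H)<\kappa/C$ in time $f(\kappa)|H|^{O(1)}$ unless $\mathrm{FPT}=\mathrm W[1]$. Here and below $f$ is any computable function.

**Theorem 10.** *Consider edge-ordered graphs and fix $\varepsilon\in(0,1)$. Unless $\mathrm{FPT}=\mathrm W[1]$, no algorithm distinguishes $\mathrm{opt}\le k$ from $\mathrm{opt}>(2-\varepsilon)k$ in time $f(k)n^{O(1)}$. Under the Exponential Time Hypothesis, none decides $\mathrm{opt}\le k$ in time $f(k)n^{o(k)}$.*

*Proof.* Given $H$ and $\kappa$, take the classes $U_i=V(H)\times\{i\}$ for $i\in[\kappa]$. For $i\ne j$, let $(u,i)$ and $(v,j)$ conflict unless $uv\in E(H)$. A *block* goes through all partitions of $[\kappa]$ into parts of size at most two. For each partition it runs the lists of its parts consecutively. Let $G$ consist of $2\kappa$ successive blocks on the same classes, with one hub. It is edge-ordered and has size $\kappa^{O(\kappa)}|H|^{O(1)}$.

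If $\omega(H)\ge\kappa$, then $\mathrm{opt}(G)\le\kappa+3$ by Lemma 6(a). We show that always
$$\mathrm{opt}(G)\ge2\kappa-\omega(H).\tag{1}$$
A cover with fewer than $2\kappa$ walks has a clean block. Take a maximal matching of conflicting pairs among the vertices $x_i$ with $i\in Y$. The unmatched ones correspond to a clique of $H$, so there are at most $\omega(H)$ of them. Complete the matched pairs of indices by singletons to a partition of $[\kappa]$. Apply Lemma 7 to its parts in the clean block. The parts are disjoint, so all these bounds hold just before the first of their lists. Their sum gives (1).

For the first claim, use Lin's theorem with $C=2/\varepsilon$ and put $k=\kappa+3$. We may assume $\kappa>12/\varepsilon$, since smaller $\kappa$ can be handled by enumeration. Then $(2-\varepsilon/2)\kappa>(2-\varepsilon)k$.

For the second, apply the construction to the join of four copies of $H$, with parameter $4\kappa$. The optimum is at most $4\kappa+3$ if $\omega(H)\ge\kappa$, and at least $4\kappa+4$ otherwise. Under the Exponential Time Hypothesis, clique has no $f(\kappa)|H|^{o(\kappa)}$ algorithm [17]. ∎

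## 5 Strict walks are inapproximable

With one edge per snapshot, strict and non-strict covers coincide, so the threshold is $2$. We now allow a second edge. All covers in this section are strict.

### 5.1 Moving and copying pairs

Gives and takes are used as intended in all traversals described below. We add two gadgets, each with an *idle* and an *active* traversal.

- $\mathrm{move}(x,y)$ is $\mathrm{give}(y)$, the edge $xy$, and $\mathrm{take}(x)$. The idle traversal uses $y\to x$ and restores all counters. The active one uses $x\to y$, and its net effect is to transfer two walks from $x$ to $y$.
- $\mathrm{drain}(x)$ is the edge $hx$ followed by $\mathrm{take}(x)$. The idle traversal uses $h\to x$ and restores all counters. The active one transfers two walks from $x$ to $h$.

One walk at $h$ suffices for each traversal, and an active drain needs none. Active traversals need two walks at $x$. The two orientations of $xy$ show that a clean move has the following property.

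**(M)** Either neither $c(x)$ nor $c(y)$ increases, or $c(x)$ drops by two.

From these we build three larger gadgets.

- $\mathrm{load}(U)$ has a new vertex $y$. It is $\mathrm{give}(y)$ twice, followed by $\mathrm{move}(y,u)$ for each $u\in U$.
- $\mathrm{read}(u,z)$ has new vertices $v',v$. It is $\mathrm{move}(u,v')$, $\mathrm{move}(v',v)$, $\mathrm{give}(u)$, $\mathrm{give}(z)$, then the edges $vu$ and $vz$ *with the same label*, and finally $\mathrm{drain}(v)$.
- $\mathrm{check}(S)$ has a new vertex $z$. It is $\mathrm{read}(u,z)$ for each $u\in S$, followed by $\mathrm{take}(z)$ twice.

The vertex $v'$ only serves to keep the graph simple. Unlike a test, a check does not let a pair pass to an empty vertex of $S$.

**Lemma 11.**

*(a) If $c(h)\ge3$, then $\mathrm{load}(U)$ can transfer two walks from $h$ to any chosen vertex of $U$. If it is clean and $U$ is empty before it, then at most one vertex of $U$ is non-empty after it.*

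*(b) If $c(h)\ge4$ and some vertex of $S$ holds two walks, then $\mathrm{check}(S)$ can be traversed so that all counters are restored.*

*(c) If $\mathrm{check}(S)$ is clean, then $c(S)\ge1$ before it, and every vertex of $S$ that is empty before it is empty after it.*

*Proof.* (a) For the first claim, make exactly one move active. For the second, $y$ holds at most two walks after the gives. By (M), at most one move increases a counter in $U$.

(b) A read can be traversed idly with two walks at $h$. Make both moves idle, orient $u\to v$ and $z\to v$, and drain $v$ actively. This restores all counters.

If $u$ holds two walks and $c(h)\ge3$, the read can instead be traversed actively. Make both moves active, orient $v\to u$ and $v\to z$, and make the drain idle. This is strict because $v$ holds two walks before its simultaneous edges. It restores $c(u)$, and its net effect is to transfer two walks from $h$ to $z$.

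Make one read active and the others idle. The final takes return two walks from $z$ to $h$.

(c) Suppose $u$ is empty before $\mathrm{read}(u,z)$. By (M), the vertices $u,v',v$ are empty after the two moves. The gives raise $c(u)$ and $c(z)$ by at most one each. Since $v$ is empty, the strict condition of Lemma 1 forces both simultaneous edges into $v$. So $u$ is empty after the read, and $c(z)$ has not increased. No other read of the check touches $u$. If all of $S$ were empty, then $z$ would be empty before the final takes, which is impossible. ∎

### 5.2 The reduction

In *chained multicolored clique*, the vertices of a graph $H$ are divided into layers $V_1,\dots,V_r$ with $r\ge2$, and each layer is divided into $\kappa$ non-empty classes. The task is to choose one vertex per class so that any two chosen vertices in the same or consecutive layers are adjacent. The problem contains multicolored clique and is thus NP-hard.

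With parameter $\kappa$, it is complete for XNLP under parameterized logspace reductions [13]. This is the class of problems solvable nondeterministically in time $f(\kappa)M^{O(1)}$ and space $f(\kappa)\log M$ on inputs of size $M$. XNLP-hardness implies W[$t$]-hardness for every $t$ [13].

A *block* has its own new copy of $V(H)$ and consists of the following gadgets.

1. Load every class of $V_1$.
2. For $i=1,\dots,r-1$:
   - load every class of $V_{i+1}$;
   - run $\mathrm{check}((U\cup U')\setminus\{u,u'\})$ for all distinct classes $U,U'$ in $V_i\cup V_{i+1}$ and all non-adjacent $u\in U$, $u'\in U'$;
   - drain every vertex of $V_i$.
3. Drain every vertex of $V_r$.

Let $G^D$ consist of $D$ successive blocks that share only the hub $h$. It is simple and has at most two edges per snapshot. All its degrees are at least two, so $n\le m$.

**Lemma 12.** *If the instance has a solution, then $G^D$ has a strict cover with $4\kappa+4$ walks, all starting and ending at $h$. Otherwise no block is clean in any strict cover, and hence $\mathrm{opt}^s(G^D)\ge D$.*

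*Proof.* Given a solution, load two walks onto each chosen vertex. At most $2\kappa$ classes are loaded at once, so $h$ holds at least four walks between the listed gadgets. Every checked set contains a chosen vertex, and Lemma 11(a),(b) apply. Drain the chosen vertices actively and the others idly. All walks are back at $h$ when the block ends.

Conversely, suppose a block is clean. By Lemma 11(a), each class has at most one non-empty vertex after its load. Choose that vertex, or any vertex if there is none. By Lemma 11(c), the other vertices stay empty from check to check, and every checked set contains a chosen vertex. So no non-adjacent pair $u,u'$ in step 2 is chosen, and the chosen vertices form a solution. ∎

**Theorem 13.** *The following hold even for simple temporal graphs with at most two edges per snapshot.*

*(a) For every $\varepsilon>0$, approximating $\mathrm{opt}^s$ within $m^{1-\varepsilon}$ or within $n^{1-\varepsilon}$ is NP-hard.*

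*(b) Deciding $\mathrm{opt}^s\le k$ is XNLP-complete with parameter $k$. For every computable $g$ with $g(k)\ge k$, distinguishing $\mathrm{opt}^s\le k$ from $\mathrm{opt}^s>g(k)$ is XNLP-hard.*

*Proof.* Let $k=4\kappa+4$, and let $m_0$ be the number of edges of a block.

(a) Assume $\varepsilon<1$ and take $D=(km_0)^{\lceil1/\varepsilon\rceil}+1$. Then $G^D$ has polynomial size and $D>k(Dm_0)^{1-\varepsilon}=km^{1-\varepsilon}\ge kn^{1-\varepsilon}$. Apply Lemma 12.

(b) Take $D=g(k)+1$. Writing out $G^D$ requires a constant number of counters, so this is a parameterized logspace reduction. For membership, guess and store the positions of $k$ walks and process the snapshots in time order. Reject a snapshot with more than $k$ edges. Otherwise guess distinct walks to traverse its edges, check that each is at an end of its edge, and update the positions. ∎

With $D=1$, Lemma 12 also gives NP-hardness and XNLP-hardness when all starts and ends are prescribed to be $h$. In particular, it answers the question in [3, Section 5] about snapshots of maximum degree two.

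### 5.3 Matching upper bounds

One walk per edge gives an $m$-approximation. The next bound gives a $(2n+1)$-approximation, so neither exponent in Theorem 13(a) can be raised.

**Proposition 14.** *A strict cover with at most $\mathrm{opt}^s(G)+2n$ walks can be found in polynomial time.*

*Proof.* Let $O_t(v)$ count the edges with tail $v$ and label at most $t$. The strict condition of Lemma 1 is
$$O_{t-1}(v)+O_t(v)\le a(v)+\deg_{<t}(v).$$
Minimize $a(V)$ subject to these inequalities over real $a\ge0$, allowing each edge to divide one unit fractionally between its two possible tails.

The values $O_t(v)$ are arc flows in the chain network of [3]. In that network each edge sends its unit to its ends, and each vertex passes on what it receives along a path ordered by time. By flow integrality, we can find an orientation in which every $O_t(v)$ is rounded up or down. Each left side then grows by less than two and becomes integral. So the start counts $\lceil a(v)\rceil+1$ satisfy all inequalities, and their sum is at most $\mathrm{opt}^s(G)+2n$. Assigning distinct waiting walks to the arcs of each snapshot gives the cover. ∎

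## 6 Conclusion

The minimum number of walks in an exact edge cover of an undirected temporal graph has approximation threshold $2$ for non-strict walks. For strict walks the threshold is $2$ with one edge per snapshot and $m^{1-o(1)}$ with two. In neither variant is the number of walks a tractable parameter unless $\mathrm{FPT}=\mathrm W[1]$.

The reduction of Section 4.3 is polynomial in $q$, so hardness of label cover with polynomially small value would improve Theorem 9(a) to $2-n^{-\gamma}$ for some $\gamma>0$. We have not determined the exact parameterized class of the non-strict problem, or whether its factor can be lowered when the underlying graph is planar.
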